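# A short proof of the partition version of Rödl's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Scott, Seymour and Spirkl proved that every graph with no induced copy of $H$ can be partitioned into a bounded number of sets, each inducing a subgraph that has small maximum degree or whose complement does. We give a short proof from first principles. It uses only the inequalities of Markov and Chernoff, and it proves Rödl's theorem along the way. In a supplement we show that the number of parts can be taken polynomial whenever $H$ has the Erdős–Hajnal property, as conjectured by Girão and Insley.

## 1. Introduction

Graphs are finite and simple. A graph $G$ is *$H$-free* if it has no induced subgraph isomorphic to $H$. A set $X\subseteq V(G)$ is *$\varepsilon$-restricted* if $G[X]$ or its complement has maximum degree at most $\varepsilon|X|$. Rödl [9] proved that every $H$-free graph has an $\varepsilon$-restricted set of linear size. Chudnovsky, Scott, Seymour and Spirkl [4] strengthened this as follows.

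**Theorem 1.** *For every graph $H$ and every $\varepsilon>0$ there is an integer $N$ such that the vertex set of every $H$-free graph can be partitioned into at most $N$ $\varepsilon$-restricted sets.*

**Previous work.** The proof in [4] uses Rödl's theorem, an embedding lemma, and an external lemma that finds uniformly dense pairs in dense bipartite graphs. Its first induction maintains a partition into five kinds of sets, subject to seven conditions, with a doubly indexed recursion for the constants. A sampling argument and a second induction, on "path-partitions", complete it.

Nguyen [8] extended that argument to graphs with few copies of $H$, obtaining a bound on $N$ that is a tower whose height depends on $H$. We know of no other proof for general $H$. Bounds polynomial in $1/\varepsilon$ were proved for $H=P_4$ by Fox, Nguyen, Scott and Seymour [6], and for complete $H$ by Girão and Insley [7].

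**What is new.** Section 2 is a complete proof of Theorem 1 that quotes no result from graph theory. The earlier proofs keep their auxiliary sets disjoint and restricted throughout, and must repair the partition whenever one of these sets shrinks. We let the auxiliary sets overlap and do not ask them to be restricted. The proof has four steps.

1. Partition $V(G)$ into at most $|V(H)|^2$ sets, each very sparse or very dense to some set that is not much smaller. One extremal choice replaces both the embedding lemma and the lemma on dense pairs.
2. Iterate step 1, with the same constants in every round. This gives each part a probability measure that can "absorb" it.
3. Turn all these measures into disjoint sets by one random assignment. Rödl's theorem follows.
4. Cover almost everything else greedily, and absorb what is left.

Section 3 is not needed for Theorem 1. It reuses steps 3 and 4 to prove a quasi-polynomial bound on $N$ for every $H$, and to prove the conjecture of Girão and Insley.

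**Borrowed ideas.** Growing a robust copy of $H$ one vertex at a time, forming chains of sparse or dense sets, and sampling from them all appear in [4]. The greedy embedding goes back to Erdős and Hajnal [5]. Discarding subsets to which many vertices are sparse, as in step 1, is also the mechanism of the key lemma of [7].

## 2. Proof of Theorem 1

Let $F\in\{G,\overline G\}$, and write $N_F(v)$ for the neighbourhood of $v$ in $F$. In both cases $v\notin N_F(v)$. A vertex $v$ is *$\theta$-sparse to $A$ in $F$* if $|N_F(v)\cap A|\le\theta|A|$. A set is $\theta$-sparse to $A$ in $F$ if all its vertices are. A vertex or set is *$\theta$-tight to $A$* if it is $\theta$-sparse to $A$ in one of $G,\overline G$.

Sets are not assumed disjoint unless we say so. Empty parts of a partition are discarded.

### Step 1: a partition into tight sets

**Lemma 2.** *Let $H$ have $h\ge1$ vertices and let $0<\theta<1$. There is $K_0\ge 1$ such that, for every $H$-free graph $G$, the set $V(G)$ can be partitioned into at most $h^2$ sets $B$, each $2\theta$-tight to some $A\subseteq V(G)$ with $|A|\ge|B|/K_0$.*

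*Proof.* Let $V(H)=\{1,\dots,h\}$, and put
$$c_t=\theta^{2(h-t)},\qquad M=(h/c_0)^{1/c_0},\qquad K_0=(M/\theta)^h.$$
Call a sequence $(D_1,\dots,D_t)$ of nonempty vertex sets *rich* if, whenever $X_i\subseteq D_i$ and $|X_i|\ge c_t|D_i|$ for all $i$, there is an induced copy of $H[\{1,\dots,t\}]$ whose $i$th vertex lies in $X_i$ for all $i$.

We create the parts in stages. At stage $t$ we have a rich sequence $(D_1,\dots,D_t)$, and the set $L$ of vertices not yet in a part satisfies, for all $i$,
$$|D_i|\ge(\theta/M)^t|L|,\quad\text{and no vertex of $L$ is $2\theta$-tight to $D_i$.}\tag{1}$$
At stage $0$ the sequence is empty and $L=V(G)$. We show that if $t<h$ and $L\ne\emptyset$, then we can reach stage $t+1$ by creating at most $2(t+1)$ parts. This suffices: stage $h$ is impossible because $G$ is $H$-free, so $L$ becomes empty after at most $h(h-1)$ parts.

*Choosing the sets.* For $i\le t$, let $F_i=G$ if $i$ is adjacent to $t+1$ in $H$, and let $F_i=\overline G$ otherwise. Choose $D\subseteq L$ and sets $S_i\subseteq D_i$, with $D$ being $\theta$-sparse to $S_i$ in $F_i$ for every $i$, so as to maximise
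$$|D|\prod_{i\le t}M^{|S_i|/|D_i|}.$$
The choice $D=L$ with all $S_i$ empty is allowed, so $|D|\ge M^{-t}|L|>0$.

Put $D_i'=D_i\setminus S_i$. A vertex of $D$ has more than $2\theta|D_i|$ $F_i$-neighbours in $D_i$, and at most $\theta|D_i|$ of them lie in $S_i$. Hence $|D_i'|\ge\theta|D_i|$. So each of $D_1',\dots,D_t',D$ has size at least $(\theta/M)^{t+1}|L|\ge |L|/K_0$.

*The sequence $(D_1',\dots,D_t',D)$ is rich.* Let $X_i\subseteq D_i'$ and $X\subseteq D$, with $|X_i|\ge c_{t+1}|D_i'|$ and $|X|\ge c_{t+1}|D|$. Then $\theta|X_i|\ge c_t|D_i|$, and in particular $|X_i|\ge c_0|D_i|$.

Let $Y_i$ be the set of vertices of $D$ that are $\theta$-sparse to $X_i$ in $F_i$. Since $X_i$ is disjoint from $S_i$, replacing $D$ by $Y_i$ and $S_i$ by $S_i\cup X_i$ gives another allowed choice. By maximality,
$$|Y_i|\le M^{-c_0}|D|=c_0|D|/h\le|X|/h.$$
As $t<h$, some $x\in X$ lies in no $Y_i$. Thus $|N_{F_i}(x)\cap X_i|>\theta|X_i|\ge c_t|D_i|$ for every $i$. Apply the richness of $(D_1,\dots,D_t)$ to the sets $N_{F_i}(x)\cap X_i$. Adding $x$ to the resulting copy gives the required copy of $H[\{1,\dots,t+1\}]$.

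*Creating the parts.* For each $A\in\{D_1',\dots,D_t',D\}$ and each $F\in\{G,\overline G\}$ in turn, remove from $L$ the vertices that are $2\theta$-sparse to $A$ in $F$, and make them a part. These parts are as required, and (1) now holds for the new sequence. ∎

### Step 2: a partition into absorbable sets

Call a nonempty set $B\subseteq V(G)$ *$(\eta,K)$-absorbable* if there are $F\in\{G,\overline G\}$ and a probability measure $\mu$ on $V(G)$ such that

- $\mu(v)\le K/|B|$ for every vertex $v$, and
- $\mu(N_F(v))\le\eta$ for every $v\in B\cup\operatorname{supp}\mu$.

**Lemma 3.** *For every $H$ and $\eta>0$ there are $m,K\ge1$ such that the vertex set of every $H$-free graph $G$ can be partitioned into at most $m$ $(\eta,K)$-absorbable sets.*

*Proof.* Let $k=\lceil8/\eta\rceil$. Apply Lemma 2 with $2\theta=1/k$ to $G$, then to the subgraph induced on each part, and so on, for $2k$ rounds. This gives at most $m=h^{4k}$ parts.

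Fix a final part $B$, and let $V(G)=V_0\supseteq V_1\supseteq\dots\supseteq V_{2k}=B$ be the successive parts containing it. For $j\ge1$, the set $V_j$ is $(1/k)$-tight to some $A_j\subseteq V_{j-1}$ with $|A_j|\ge|B|/K_0$. Choose a set $J$ of $k$ indices for which this holds in the same graph $F\in\{G,\overline G\}$. Let $\nu$ be the average of the uniform probability measures on the sets $A_j$ with $j\in J$. Then $\nu(v)\le K_0/|B|$ for every $v$, and $\nu(N_F(v))\le1/k$ for every $v\in B$.

For $i<j$ in $J$ we have $A_j\subseteq V_i$. So independent uniform vertices of $A_i$ and $A_j$ are adjacent in $F$ with probability at most $1/k$. Two independent uniform indices in $J$ coincide with probability $1/k$. Therefore
$$\sum_v\nu(v)\,\nu(N_F(v))\le2/k.$$
The set $U=\{v:\nu(N_F(v))\le4/k\}$ contains $B$, and $\nu(U)\ge1/2$ by Markov's inequality. Let $\mu$ be $\nu$ conditioned on $U$. Since $\mu\le2\nu$, it shows that $B$ is $(\eta,2K_0)$-absorbable. ∎

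### Step 3: disjoint absorbers

We use the standard Chernoff bounds. If $Z$ is a sum of independent $\{0,1\}$-valued random variables, then
$$\Pr(Z\le \mathbb EZ/2)\le e^{-\mathbb EZ/8},\qquad \Pr(Z\ge2\lambda)\le e^{-\lambda/3}\quad\text{for all }\lambda\ge\mathbb EZ.$$

**Lemma 4.** *Let $0<\eta\le1/4$ and $m,K\ge1$, and put $C=54K^2m^3/\eta^2$. Suppose $V(G)$ is partitioned into at most $m$ $(\eta,K)$-absorbable sets $B_i$. Then there are pairwise disjoint, possibly empty, sets $P_i\subseteq V(G)$ such that $B_i\cup P_i$ is $4\eta$-tight to $P_i$ and $|B_i|\le C\max\{|P_i|,1\}$ for every $i$.*

*Proof.* Let $F_i,\mu_i$ witness that $B_i$ is absorbable, and put $s_i=|B_i|/(Km)$. Independently, put each vertex $v$ into at most one of the sets $P_i$, choosing $P_i$ with probability $s_i\mu_i(v)$. This is possible because $s_i\mu_i(v)\le1/m$.

Say that $i$ *fails* if $|P_i|\le s_i/2$, or if some $v\in B_i\cup P_i$ has $|N_{F_i}(v)\cap P_i|\ge2\eta s_i$. We have $\mathbb E|P_i|=s_i$. For $v\in B_i\cup\operatorname{supp}\mu_i$, the variable $|N_{F_i}(v)\cap P_i|$ has mean at most $\eta s_i$ and is independent of the event $v\in P_i$. So $i$ fails with probability at most
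$$e^{-s_i/8}+(|B_i|+s_i)e^{-\eta s_i/3}\le3|B_i|e^{-\eta s_i/3}\le\frac{54|B_i|}{(\eta s_i)^2}=\frac{C}{m|B_i|},$$
where we used $e^{-x}\le2/x^2$ for $x>0$.

Hence there is an outcome in which no $i$ with $|B_i|>C$ fails. For these $i$, the set $B_i\cup P_i$ is $4\eta$-sparse to $P_i$ in $F_i$, and $|B_i|\le2Km|P_i|\le C|P_i|$. For every other $i$, replace $P_i$ by the empty set. ∎

### Step 4: absorbing the remainder

*Proof of Theorem 1.* We may assume $\varepsilon<1$. Apply Lemmas 3 and 4 to $G$ with $\eta=\varepsilon/8$. We obtain sets $B_i,P_i$, and constants $m,C$ that depend only on $H$ and $\varepsilon$.

If $B_i$ is a largest part, then $P_i$ or a single vertex is an $\varepsilon$-restricted set of size at least $\delta|V(G)|$, where $\delta=1/(mC)$. This is Rödl's theorem. The same argument applies to every induced subgraph of $G$, so
$$\text{every $X\subseteq V(G)$ has an $\varepsilon$-restricted subset of size at least $\delta|X|$.}\tag{2}$$

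Let $q=\lceil\delta^{-1}\ln(2C/\varepsilon)\rceil$. For each $i$, start with $B_i\setminus\bigcup_jP_j$ and remove $q$ $\varepsilon$-restricted sets one after another, using (2). The remainder $R_i$ satisfies
$$|R_i|\le(1-\delta)^q|B_i|\le\tfrac\varepsilon2\max\{|P_i|,1\}.$$
If $P_i$ is empty, this forces $R_i$ to be empty. So in all cases $|R_i|\le\frac\varepsilon2|P_i|$.

Since $B_i\cup P_i$ is $\frac\varepsilon2$-tight to $P_i$, the subgraph induced on $P_i\cup R_i$ in one of $G,\overline G$ has maximum degree at most $\frac\varepsilon2|P_i|+|R_i|\le\varepsilon|P_i|$. Thus the removed sets and the sets $P_i\cup R_i$ partition $V(G)$ into at most $m(q+1)$ $\varepsilon$-restricted sets. ∎

**Remark.** The authors of [4] note that they do not know whether the version of Theorem 1 for covers implies the version for partitions. Steps 3 and 4 show that it does. Indeed, every nonempty subset of an $\eta$-restricted set $X$ is $(\eta,1)$-absorbable, using the uniform measure on $X$.

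## 3. Supplement: the number of parts

The proof of Theorem 1 is complete. We now replace steps 1 and 2 by a less elementary argument that gives much better bounds. It combines the minimax theorem with a net argument, as in the work of Alon and Kleitman [1].

A *blow-up* of $G$ is obtained by replacing each vertex by a possibly empty stable set of copies, and each edge by a complete bipartite graph.

**Theorem 5.** *Let $0<\varepsilon,\delta<1$. Suppose every blow-up $G'$ of $G$ has an $(\varepsilon/32)$-restricted set of size at least $\delta|V(G')|$. Then $V(G)$ can be partitioned into $O\big(\varepsilon^{-2}\delta^{-6}\log\frac2{\varepsilon\delta}\big)$ $\varepsilon$-restricted sets.*

We use the standard symmetrisation and contraction inequalities [10, Lemmas 26.2 and 26.9] in the following form. Let $a,a_1,\dots,a_r$ be independent, identically distributed random functions from a finite set $V$ to $[0,1]$. Let $\sigma_1,\dots,\sigma_r$ be uniform signs, independent of each other and of these functions. If $\phi:\mathbb R\to\mathbb R$ is $\lambda$-Lipschitz, then
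$$\mathbb E\max_{v\in V}\Big(\mathbb E\phi(a(v))-\frac1r\sum_i\phi(a_i(v))\Big)\le\frac{2\lambda}r\,\mathbb E\max_{v\in V}\sum_i\sigma_ia_i(v).\tag{3}$$

*Proof of Theorem 5.* Put $V=V(G)$, $\theta=\varepsilon/32$, $k=\lceil5/\delta\rceil$ and $r=\lceil256\,\theta^{-2}\delta^{-4}\rceil$. Consider pairs $a=(\alpha,F)$, where $\alpha$ is a probability measure on $V$ and $F\in\{G,\overline G\}$, and write $a(v)=\alpha(N_F(v))$. For a measure $\nu$ of total mass at most $1$, let $\mathcal A(\nu)$ be the set of such pairs with $\alpha\le2\nu/\delta$ and $a(v)\le2\theta$ for all $v\in\operatorname{supp}\alpha$.

**(i)** *For every probability measure $\nu$ there is a pair $a=(\alpha,F)$ with $\alpha\le\nu/\delta$ and $a(v)\le\theta$ for all $v\in\operatorname{supp}\alpha$.*

If $\nu$ is rational with common denominator $n$, replace each $v$ by $n\nu(v)$ copies. Take a $\theta$-restricted set of size at least $\delta n$ in this blow-up, and let $\alpha(v)$ be the proportion of its vertices that are copies of $v$. The general case follows by approximation and compactness.

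**(ii)** *Let $a$ be a random member of $\mathcal A(\nu)$ taking finitely many values. There are $a_1,\dots,a_r\in\mathcal A(\nu)$ such that every $v$ with $\Pr(a(v)\le2\theta)>\delta/4$ has $a_i(v)\le4\theta$ for some $i$.*

Take independent copies $a_i=(\alpha_i,F_i)$ of $a$. For every $v$,
$$\sum_i\sigma_ia_i(v)\le\sum_{F\in\{G,\overline G\}}\ \sum_{u\in V}\Big|\sum_{i:F_i=F}\sigma_i\alpha_i(u)\Big|.$$
By Cauchy–Schwarz, each absolute value has mean at most $2\sqrt r\,\nu(u)/\delta$. So the right side has mean at most $4\sqrt r/\delta$.

Let $\phi$ equal $1$ up to $2\theta$, equal $0$ from $4\theta$ on, and be linear in between. Then the left side of (3) is at most $4/(\theta\delta\sqrt r)\le\delta/4$. An outcome in which the maximum on that side is at most $\delta/4$ proves (ii).

*The construction.* We define sets $V=L_0\supseteq L_1\supseteq\cdots$ and probability measures $\mu_1,\mu_2,\dots$. Write $\nu_j=(\mu_1+\dots+\mu_j)/k$, with $\nu_0=0$.

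At step $j\le k$, choose at most $r$ members of $\mathcal A(\nu_{j-1})$ so as to minimise the size of
$$L_j=\{v\in L_{j-1}: a(v)>4\theta\text{ for every chosen }a\}.$$
If $L_j$ is empty, stop. Otherwise choose a probability measure $\mu_j$, pointwise at most $1/|L_j|$, such that
$$\mu_j\{v:a(v)\le2\theta\}\le\delta/4\quad\text{for every }a\in\mathcal A(\nu_{j-1}).\tag{4}$$

We check that $\mu_j$ exists. This is clear if $\mathcal A(\nu_{j-1})$ is empty. Otherwise, take any random $a$ as in (ii). By (ii) and the minimality of $|L_j|$, at least $|L_j|$ vertices $v$ have $\Pr(a(v)\le2\theta)\le\delta/4$. The uniform measure on these vertices satisfies the inequality in (4) on average over $a$. Only finitely many vertex sets occur in (4), and the probability measures bounded by $1/|L_j|$ form a polytope. The minimax theorem therefore gives $\mu_j$.

*The construction stops by step $k$.* Suppose not, and apply (i) to $\nu_k$ to obtain $(\alpha,F)$. Write $\alpha=f\nu_k$, where $0\le f\le1/\delta$ and $f$ vanishes outside $X=\operatorname{supp}\alpha$. Let $x_j$ be the total mass of $f\nu_j$. Then $x_0=0$, $x_k=1$, and
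$$0\le x_j-x_{j-1}\le\frac{\mu_j(X)}{\delta k}\le\frac15.$$
If $x_{j-1}\ge1/2$, the probability measure $\alpha'=f\nu_{j-1}/x_{j-1}$ is bounded by both $2\alpha$ and $2\nu_{j-1}/\delta$. So $a'=(\alpha',F)$ satisfies $a'(v)\le2\theta$ on $X$, and belongs to $\mathcal A(\nu_{j-1})$. By (4), $\mu_j(X)\le\delta/4$, and hence $x_j-x_{j-1}\le1/(4k)$. It follows that $x_k\le\frac12+\frac15+\frac14<1$, a contradiction.

*Conclusion.* Since $\nu_{j-1}\le1/|L_{j-1}|$ pointwise, the pairs chosen at step $j$ split $L_{j-1}\setminus L_j$ into at most $r$ sets that are $(\varepsilon/8,2/\delta)$-absorbable. Apply Lemma 4 with $m=kr$ and $K=2/\delta$. Induced subgraphs of $G$ are blow-ups of $G$, so (2) holds with the present $\delta$. Step 4 now gives a partition into at most $m(q+1)$ $\varepsilon$-restricted sets, where $m=O(\varepsilon^{-2}\delta^{-5})$ and $q=O(\delta^{-1}\log\frac2{\varepsilon\delta})$. ∎

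A class of graphs has the *Erdős–Hajnal property* if, for some $c>0$, each $n$-vertex member has a clique or stable set of size at least $n^c$. A graph $H$ has the property if the class of $H$-free graphs does. Part (b) below was conjectured by Girão and Insley [7].

**Corollary 6.** *In Theorem 1 one may take*

*(a) $N\le2^{O_H(\log^2(1/\varepsilon)/\log\log(1/\varepsilon))}$ as $\varepsilon\to0$, for every $H$;*

*(b) $N\le\varepsilon^{-O_H(1)}$ for $0<\varepsilon\le1/2$, if $H$ has the Erdős–Hajnal property.*

*Proof.* A set of edge density at most $x$ or at least $1-x$ has a $4x$-restricted subset of at least half its size, by Markov's inequality. So, to apply Theorem 5, it suffices to find a large set of this kind, with $x=\varepsilon/128$, in every blow-up of an $H$-free graph.

(a) Form $H'$ by attaching a new leaf to each vertex of $H$. No two vertices of $H'$ have the same neighbourhood, so blow-ups of $H$-free graphs are $H'$-free. Bucić, Nguyen, Scott and Seymour [3] proved that every $n$-vertex $H'$-free graph has a set of density at most $x$ or at least $1-x$ and of size at least $2^{-O_{H'}(\log^2(1/x)/\log\log(1/x))}n$.

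(b) An $n$-vertex blow-up of an $H$-free graph contains a stable set or an $H$-free induced subgraph on at least $\sqrt n$ vertices. So these blow-ups form a hereditary class with the Erdős–Hajnal property. Bucić, Fox and Pham [2] proved that for each such class there is $d$ such that, for $0<x<1/2$, every $n$-vertex member has a set of density at most $x$ or at least $1-x$ and of size at least $x^dn$. ∎
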